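# A short proof of the Chevalley-type restriction theorem for isoparametric submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heintze, Liu and Olmos proved that, for isoparametric foliations with flat sections of certain compact manifolds, the finite sums of eigenfunctions which are constant on the leaves correspond by restriction to those of a section. We give a short proof of their theorem in its full generality. It uses neither the structure theory of isoparametric submanifolds of Hilbert space, nor affine Weyl groups, nor an extension theorem for smooth invariant functions.

## 1. Introduction

An immersed submanifold $M$ of a Riemannian manifold $X$ is *isoparametric with flat sections* if

- (I1) its normal bundle $\nu M$ is flat,
- (I2) each normal space is the tangent space of a flat totally geodesic submanifold, and
- (I3) locally, the nearby parallel manifolds have constant mean curvature in the radial direction.

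A *parallel manifold* is obtained by translating a normal vector parallelly along all curves in $M$ and applying $\exp$. One says that $M$ *defines a global foliation* if the parallel manifolds, then called *leaves*, cover $X$ and any two of them are equal or disjoint. The model case is a regular conjugacy class in a compact Lie group, where the sections are the maximal tori.

Our aim is a simple proof of the following result of Heintze, Liu and Olmos ([HLO], Theorem 7.1), which is Theorem 4.1 below.

**Theorem.** *Let the compact Riemannian manifold $X$ be the base of a Riemannian submersion $\pi:V\to X$ with minimal fibres, where $V$ is a separable Hilbert space. Let $M$ be a properly immersed isoparametric submanifold of $X$ with flat sections which defines a global foliation, and let $\Sigma=\exp(\nu_pM)$ for some $p\in M$. Then restriction to $\Sigma$ is an isomorphism $C^\Delta(X)^M\to C^\Delta(\Sigma)^M$.*

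Here $C^\Delta$ stands for the finite sums of eigenfunctions of the Laplacian. A function on $\Sigma$ belongs to $C^\Delta(\Sigma)$ if its pull back to the euclidean space $\nu_pM$ is such a sum. The superscript $M$ selects the functions which are constant on each leaf, or on its intersection with $\Sigma$.

Minimality is understood as in [HLO]. For a compact self-adjoint operator $A$ let $\lambda_1\ge\lambda_2\ge\dots$ be the positive and $\mu_1\le\mu_2\le\dots$ the negative eigenvalues, with multiplicities. Continue either list by zeros if it is finite, and put
$$s_l(A)=\sum_{j\le l}(\lambda_j+\mu_j).$$
The fibres are *minimal* if each of their shape operators $C$ is Hilbert–Schmidt and satisfies $s_l(C)\to0$ as $l\to\infty$. Every compact normal homogeneous space, in particular every compact symmetric space, is the base of such a submersion (Appendix B).

The proof in [HLO] first shows that the lift of $M$ to $V$ is isoparametric in the sense of Terng [T]. This requires an infinite dimensional version of Cartan's theorem on principal curvatures, and a theorem on embeddedness and global flatness of the normal bundle. From Terng's theory it then takes the reflection group, its multiplicities, and the smooth extension of invariant functions from a section. The theory of affine Weyl groups turns the mean curvature into a finite sum of tangents and cotangents, for which a recursion of Fourier coefficients is solved.

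Three observations make these steps unnecessary.

1. The Hilbert space is needed only at one point at a time, to expand the mean curvature in partial fractions (Section 2). The reflections are then found in $X$, because geodesics do not minimize beyond focal points (Section 3).
2. The expansion need not be summed. Each single term, applied to an invariant function, keeps the Fourier transform inside a given ball (Lemma 4.2).
3. Invariant functions need only be extended to the regular leaves. The spectral theorem on $X$ then makes the extensions smooth (Lemma 4.3 and the proof of Theorem 4.1).

The outer frame of the argument is that of [HLO]: one finds finite dimensional spaces of trigonometric polynomials invariant under the radial Laplacian, and concludes by density. For root systems such invariance is basic in the work of Heckman and Opdam [HO]. The lift to $V$ is due to Terng and Thorbergsson [TT], and its use for computing mean curvatures to King and Terng [KT]. The comparison of focal points in Section 2 and the group of Section 3 appear in [HLO], Lemma 6.1 and Theorem 5.6. For polar foliations in general, see [ABT] for the Weyl group and its reflections, and [AG] for the smooth restriction theorem. Lytchak and Radeschi [LR] obtained smoothness across singular leaves from the Laplacian in their study of averaging operators. With that method Lin, Mendes and Radeschi [LMR] showed that eigenfunctions separate the fibres of any manifold submetry of a compact normal homogeneous space.

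No result of these papers is assumed. Besides elementary analysis we use O'Neill's formulas, the area formula, the above property of focal points, Bieberbach's theorem and two eigenvalue inequalities. Each is recalled where it is needed.

## 2. The mean curvature of the parallel manifolds

In this section we locate the focal points of $M$ and compute the mean curvature of the leaves. The assumptions of the Theorem are in force from now on.

Since $X$ is compact, so is $M$. Every point of $X$ is joined to the component of $M$ through $p$ by a shortest geodesic, and this is a normal geodesic. So the parallel manifolds of this component are already all the leaves, and we may assume that $M$ is connected.

Let $m=\dim M$ and $E=\nu_pM$. Let $N$ be the set of linear isometries $q:E\to\nu_{p'}M$ given by parallel translation along curves from $p$ to arbitrary points $p'$. By (I1), $N$ is a connected covering manifold of $M$, whose fibre over $p$ is the normal holonomy group. We put
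$$\Phi:N\times E\to X,\qquad \Phi(q,x)=\exp(qx),$$
and write $\sigma_q=\Phi(q,\cdot)$, $\varphi_x=\Phi(\cdot,x)$ and $\sigma=\sigma_{\rm id}$. The leaves are the sets $L_x=\varphi_x(N)$, and $\Sigma=\sigma(E)$ meets each of them. If $B\subset E$ is the closed ball of radius $\operatorname{diam}X$ around $0$, then
$$\Phi(N\times B)=X.\tag{1}$$

**Proposition 2.1.**

*(i) Each $\sigma_q$ is a totally geodesic isometric immersion, and $(d\sigma_q)_x(E)$ is perpendicular to $d\varphi_x(T_qN)$ for all $x\in E$.*

*(ii) There are $\eta_0\in E$ and an at most countable family of non-zero vectors $n_j\in E$ with $\sum|n_j|^2<\infty$, such that the following holds for all $(q,x)$. The differential $d\Phi_{(q,x)}$ is invertible if and only if $\langle x,n_j\rangle\neq1$ for all $j$. In that case the mean curvature vector of the immersion $\varphi_x$ at $q$ is $(d\sigma_q)_x\,\eta(x)$, where*
$$\eta(x)=\eta_0+\sum_j\frac{\langle x,n_j\rangle}{1-\langle x,n_j\rangle}\,n_j.\tag{2}$$

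**Proof:** We use the following facts from [O'N], whose proofs do not depend on the dimension of $V$. A line in $V$ which is horizontal at one point stays horizontal and projects to a geodesic. Denote horizontal lifts by a hat and the derivative of $V$ by $D$. There is a skew tensor $O$ with vertical values such that, for vector fields $\xi,\zeta$ on $X$ and vertical $Z$,
$$D_{\hat\xi}\hat\zeta=\widehat{\nabla_\xi\zeta}+O(\hat\xi,\hat\zeta),\qquad \langle D_Z\hat\xi,\hat\zeta\rangle=-\langle Z,O(\hat\xi,\hat\zeta)\rangle.\tag{3}$$
For orthonormal $\xi,\zeta$ the sectional curvature of $X$ is $3|O(\hat\xi,\hat\zeta)|^2$.

*Step 1: the lift.* Fix $q\in N$, identify a small neighborhood $U$ of $q$ with its image in $X$, and let $\hat U=\pi^{-1}(U)$. Each $x\in E$ gives a parallel normal field $q'\mapsto q'x$ on $U$. Let $\hat x$ be its horizontal lift along $\hat U$. By (I2) we have $O(\hat x,\hat y)=0$ for $x,y\in E$. Hence, by (3), $\hat x$ is a parallel normal field of $\hat U$. The map $\hat\Phi(u,x)=u+\hat x(u)$ satisfies $\pi\hat\Phi(u,x)=\Phi(\pi u,x)$.

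Choose $v\in\hat U$ over $q$. Let $T=T_v\hat U$, and let $A_x:T\to T$ be the shape operator of $\hat U$ in direction $\hat x(v)$. Then
$$d\hat\Phi_{(v,x)}(Z,y)=(1-A_x)Z+\hat y(v)\qquad(Z\in T,\ y\in E).$$
Let $\mathcal V_x$ be the vertical space at $\hat\Phi(v,x)$. The map $\hat\Phi(\cdot,x)$ carries the fibre over $q$ diffeomorphically onto the fibre over $\Phi(q,x)$. Indeed, it is given by lifting a geodesic horizontally, and lifting the reversed geodesic gives its inverse. So $1-A_x$ maps $\mathcal V_0$ isomorphically onto $\mathcal V_x$.

In particular $\mathcal V_x\subset T$. Thus the affine space $v+T^\perp$ is horizontal at all its points, which proves (i). Moreover $d\pi$ identifies $T/\mathcal V_0$ with $T_qN$, and $T/\mathcal V_x$ with the orthogonal complement of $(d\sigma_q)_x(E)$. The map between these quotients induced by $1-A_x$ is $d\varphi_x$. Therefore $d\Phi_{(q,x)}$ is invertible if and only if $1-A_x$ is.

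*Step 2: the formula at one point.* Let $1-A_x$ be invertible, and shrink $U$ so that $\varphi_x$ embeds it. Write the mean curvature vector of $\varphi_x$ at $q$ as $(d\sigma_q)_x\,\eta_q(x)$. Near $v$, the map $\hat\Phi(\cdot,x)$ parametrizes $\pi^{-1}(\varphi_x(U))$, and the $\hat y$ are normal fields along it. So the shape operator of this manifold at $\hat\Phi(v,x)$ in direction $\hat y(v)$ is $A_y(1-A_x)^{-1}$. This operator is symmetric. Taking $x$ small, we see that all the $A_y$ commute.

Now write this operator as a block matrix for $T=\mathcal V_x\oplus(T\ominus\mathcal V_x)$, where the second summand has dimension $m$. The first diagonal block is a shape operator of the fibre. By (3), the second is the shape operator of $\varphi_x$ in direction $(d\sigma_q)_x\,y$. Hence
$$A_y(1-A_x)^{-1}=C_{x,y}+R_{x,y},$$
where $C_{x,y}$ is the shape operator of the fibre extended by zero, and $R_{x,y}$ has finite rank and trace $\langle\eta_q(x),y\rangle$.

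The case $x=0$ shows that the $A_y$ are Hilbert–Schmidt. So they have a common orthonormal eigenbasis. The non-zero joint eigenvalues have the form $y\mapsto\langle y,n_j\rangle$ with $\sum|n_j|^2<\infty$, and $1-A_x$ is invertible exactly if $\langle x,n_j\rangle\ne1$ for all $j$. Furthermore
$$C_{x,y}-C_{0,y}=A_yA_x(1-A_x)^{-1}-R_{x,y}+R_{0,y}$$
is of trace class. Both $s_l(C_{x,y})$ and $s_l(C_{0,y})$ tend to zero by minimality. By Lemma A of Appendix A, the difference therefore has trace zero. This is formula (2) for $\eta_q$, with $\eta_0=\eta_q(0)$.

*Step 3: independence of $q$.* With the data found at $q$, the product
$$J_q(x)=e^{-\langle x,\eta_0\rangle}\prod_j\bigl(1-\langle x,n_j\rangle\bigr)e^{\langle x,n_j\rangle}$$
converges to a real analytic function on $E$. It vanishes exactly where $d\Phi_{(q,x)}$ is singular, and elsewhere $\eta_q=-\operatorname{grad}\log|J_q|$. In particular
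$$\log J_q(x)=-\int_0^1\langle\eta_q(tx),x\rangle\,dt$$
for small $x$. By (I3) the right hand side does not depend on $q$, as long as $q$ stays near a given point and $x$ is small. By analyticity $q\mapsto J_q$ is locally constant, hence constant. So the data found at one $q$ serve for all. ∎

We call the hyperplanes $\langle x,n_j\rangle=1$ the *walls*. Only finitely many of them meet a bounded set, since $\sum|n_j|^2<\infty$. Points of $E$ on no wall are *regular*. They form an open dense set $E_{\rm reg}$ which contains $0$. We put $X_{\rm reg}=\Phi(N\times E_{\rm reg})$, which is open in $X$.

## 3. The group of the foliation

Let $\Lambda$ be the group of affine isometries $g$ of $E$ with $L_{gx}=L_x$ for all $x$. We show that $\Lambda$ is crystallographic and contains the reflections in the walls.

**Lemma 3.1.** *Let $\Phi(q,x)=\Phi(q',x')$ with $x$ regular. Then $x'$ is regular and lies in $\Lambda x$. Moreover, if $\rho$ is the $E$-component of the local inverse of $\Phi$ at $(q,x)$, then $\rho\circ\varphi_{x'}$ is constant near $q'$.*

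**Proof:** Since leaves which meet are equal, $L_{x'}=L_x$ contains an $m$-dimensional submanifold. If $x'$ were not regular, $\varphi_{x'}$ would have rank less than $m$ everywhere. By the area formula its image would then have $m$-dimensional Hausdorff measure zero. So $x'$ is regular.

The map $\rho$ is a submersion with $\rho^{-1}(y)\subset L_y$. Suppose $\rho\circ\varphi_{x'}$ had non-zero differential somewhere. Its image would contain an embedded arc $c$, and $L_y=L_{x'}$ for all $y\in c$. Then $L_{x'}$ would contain the $(m+1)$-dimensional submanifold $\rho^{-1}(c)$, which is impossible for a smooth image of $N$.

Thus $\rho\circ\varphi_{x'}$ is constant near $q'$, and $d\varphi_{x'}(T_{q'}N)=\ker d\rho=d\varphi_x(T_qN)$. Passing to orthogonal complements, we find an isometry $g$ of $E$ with $gx=x'$ such that $\sigma_q$ and $\sigma_{q'}\circ g$ have the same value and differential at $x$. Both maps send lines to geodesics, so they coincide. Hence $L_y$ meets $L_{gy}$ for every $y$, that is, $g\in\Lambda$. ∎

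In particular $\Lambda$ preserves $E_{\rm reg}$.

**Lemma 3.2.** *$\Lambda$ acts properly discontinuously and cocompactly on $E$, and $N$ is compact.*

**Proof:** By (1) and Lemma 3.1, $\Lambda B$ contains the dense set $E_{\rm reg}$. So the orbit $\Lambda0$ comes within bounded distance of every point. Hence the action is cocompact and $\Lambda 0$ contains an affine basis of $E$.

This orbit lies in the closed set $Y=\sigma^{-1}(L_0)$, whose points are regular by Lemma 3.1. We claim that $Y$ is discrete. Let $x_i\to x$ in $Y$ and write $\sigma(x_i)=\varphi_0(q_i)$. As $M$ is compact, we may pass to a subsequence and choose the $q_i$ to converge to some $q'$. Lemma 3.1, applied to $\Phi({\rm id},x)=\Phi(q',0)$, gives $x_i=\rho(\varphi_0(q_i))=x$ for large $i$. This proves the claim.

An isometry is determined by its values on an affine basis. So for each $R$ only finitely many $g\in\Lambda$ satisfy $|g0|\le R$, and the action is properly discontinuous.

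Finally, an element $h$ of the normal holonomy group satisfies $\sigma(hx)=\Phi(h,x)\in L_x$. It therefore belongs to the finite stabilizer of $0$ in $\Lambda$. Thus $N$ is a finite cover of $M$. ∎

**Lemma 3.3.** *The reflection in any wall belongs to $\Lambda$.*

**Proof:** Let $z$ lie on a wall $H$. Choose a small $w\in E$ such that $y=z-w$ and $x=z+w$ are regular. By Proposition 2.1, the normal exponential map of the compact immersed manifold $\varphi_y$ is $(q,a)\mapsto\Phi(q,y+a)$. So the normal geodesic $\sigma(y+tw)$, $0\le t\le2$, has a focal point at $t=1$.

A normal geodesic does not minimize the distance to a submanifold beyond a focal point ([BC], Chapter 11). A shortest geodesic from $L_y$ to $\sigma(x)$ therefore gives $\sigma(x)=\Phi(q,y+a)$ with $|a|<2|w|$. By Lemma 3.1, $y+a=gx$ for some $g\in\Lambda$. We have $g\ne1$ because $|x-y|=2|w|$. Moreover
$$|gz-z|\le|gz-gx|+|gx-y|+|y-z|<4|w|.$$
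For $w$ small enough this forces $gz=z$, by Lemma 3.2.

Thus $H$ is covered by the fixed point sets of the countably many non-trivial elements of $\Lambda$. These sets are affine subspaces, so one of them contains $H$. The corresponding element is the reflection in $H$. ∎

## 4. The restriction theorem

We can now prove the result stated in the introduction.

**Theorem 4.1.** *Restriction to $\Sigma$ is an isomorphism from $C^\Delta(X)^M$ onto $C^\Delta(\Sigma)^M$.*

We first fix some notation and prove two lemmas. By Bieberbach's theorem ([W], Theorem 3.2.1), the translations in a discrete cocompact group of euclidean isometries form a lattice of finite index. Let $\Gamma\subset\Lambda$ be this lattice. Let $\mathcal P_r$ be the finite dimensional space of real $\Lambda$-invariant functions of the form
$$\sum_{|\omega|\le r}a_\omega e^{i\langle\omega,x\rangle},\qquad\langle\omega,\Gamma\rangle\subset2\pi\mathbb Z,$$
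and let $\mathcal P=\bigcup_r\mathcal P_r$.

A function in $C^\Delta(E)$ is annihilated by a non-zero polynomial in $\Delta$. If it is $\Gamma$-periodic, its Fourier series is therefore finite. Hence $\mathcal P$ is exactly the space of $\Lambda$-invariant elements of $C^\Delta(E)$. By Weierstrass approximation and averaging over $\Lambda/\Gamma$, it is uniformly dense in the continuous $\Lambda$-invariant functions.

By Lemma 3.1, a $\Lambda$-invariant function $f$ on $E$ defines a function $\tilde f$ on $X_{\rm reg}$ by
$$\tilde f(\Phi(q,x))=f(x).$$
If $f$ is smooth, so is $\tilde f$, and its gradient is $d\sigma_q(\operatorname{grad}f)$. We use the sign convention $\Delta=\operatorname{div}\operatorname{grad}$. Taking the trace of the Hessian of $\tilde f$ separately along the section and along the leaf gives
$$(\Delta\tilde f)(\Phi(q,x))=\delta f(x),\qquad\text{where }\ \delta f=\Delta f-\langle\eta,\operatorname{grad}f\rangle.\tag{4}$$
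The function $\delta f$ on $E_{\rm reg}$ is again $\Lambda$-invariant. Indeed, for $g\in\Lambda$ we have $\sigma(gx)=\Phi(q,x)$ for some $q$, and we can evaluate (4) at this point in both ways.

**Lemma 4.2.** *If $f\in\mathcal P_r$, then $\delta f$ extends to an element of $\mathcal P_r$.*

**Proof:** Let $\mathcal B_r$ be the space of continuous functions on $E$ of at most polynomial growth whose Fourier transform, as a tempered distribution, is supported in the ball $|\omega|\le r$. This space is closed under multiplication by linear functions. It is also closed under locally uniform limits with a common polynomial bound. Its real $\Lambda$-invariant elements form $\mathcal P_r$. So it suffices to show that $\delta f$ extends to an element of $\mathcal B_r$.

By (2),
$$\delta f=\Delta f-\langle\eta_0,\operatorname{grad}f\rangle-\sum_j\langle x,n_j\rangle\,h_j,\qquad h_j=\frac{\langle n_j,\operatorname{grad}f\rangle}{1-\langle x,n_j\rangle}.\tag{5}$$
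The first two terms lie in $\mathcal B_r$. Fix $j$, and put $u=n_j/|n_j|$ and $t(x)=(1-\langle x,n_j\rangle)/|n_j|$. The point $x+t(x)u$ lies on the $j$-th wall, where $\partial_uf$ vanishes by Lemma 3.3. Hence
$$h_j(x)=\frac{\partial_uf(x)}{t(x)}=-\int_0^1(\partial_u^2f)\bigl(x+s\,t(x)u\bigr)\,ds.$$
The affine map $x\mapsto x+s\,t(x)u$ has linear part $x\mapsto x-s\langle x,u\rangle u$, whose norm is at most $1$. So for each $s$ the integrand is a finite sum of exponentials with frequencies of length at most $r$. Thus $h_j\in\mathcal B_r$.

Let $c$ bound the norms of the gradient and the Hessian of $f$. The integral formula gives $|h_j|\le c$. Inserting this into $h_j=\langle n_j,\operatorname{grad}f\rangle+\langle x,n_j\rangle h_j$ yields
$$|\langle x,n_j\rangle\,h_j(x)|\le c\,|n_j|^2\,|x|\,(1+|x|).$$
Since $\sum|n_j|^2<\infty$, the series in (5) converges locally uniformly with a common polynomial bound. Its sum therefore lies in $\mathcal B_r$. ∎

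**Lemma 4.3.** *The set $X_{\rm reg}$ has full measure in $X$. For $f\in\mathcal P$ and $\psi\in C^\infty(X)$,*
$$\int_X\tilde f\,\Delta\psi=\int_X\widetilde{\delta f}\,\psi.$$

**Proof:** If there are no walls, then $X_{\rm reg}=X$ and this is Green's formula. Otherwise let $\tau(x)$ be the distance from $x$ to the union of the walls. The set $\{x\in B:\tau(x)\le2\epsilon\}$ has volume $O(\epsilon)$. Over it the Jacobian of $\Phi$ is $O(\epsilon)$, because $N$ is compact and the Jacobian vanishes over the walls. Hence
$$S_\epsilon=\Phi\bigl(N\times\{x\in B:\tau(x)\le2\epsilon\}\bigr)$$
has volume $O(\epsilon^2)$. By (1) it contains $X\setminus X_{\rm reg}$, which proves the first assertion.

Let $\chi$ be the $\Lambda$-invariant function which equals $0$ for $\tau\le\epsilon$, equals $1$ for $\tau\ge2\epsilon$, and is linear in $\tau$ in between. Then $\tilde\chi$ is Lipschitz with $|\operatorname{grad}\tilde\chi|\le1/\epsilon$. By (1) it has compact support in $X_{\rm reg}$ and equals $1$ outside $S_\epsilon$. As $\tilde f$ and its gradient are bounded, (4) and the divergence theorem give
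$$\int\tilde\chi\,\bigl(\tilde f\Delta\psi-\psi\,\widetilde{\delta f}\bigr)=-\int\bigl\langle\operatorname{grad}\tilde\chi,\ \tilde f\operatorname{grad}\psi-\psi\operatorname{grad}\tilde f\bigr\rangle=O(\epsilon).$$
Since $\delta f$ is bounded by Lemma 4.2, we may let $\epsilon\to0$. ∎

**Proof of Theorem 4.1:** Restriction is injective because $\Sigma$ meets every leaf. We identify functions on $\Sigma$ with their pull backs by $\sigma$. Elements of $C^\Delta(\Sigma)^M$ are $\Lambda$-invariant, so $C^\Delta(\Sigma)^M\subset\mathcal P$.

We first extend a given $f\in\mathcal P_r$ to $X$. Let $Q$ be the characteristic polynomial of $\delta$ on $\mathcal P_r$, so that $Q(\delta)f=0$. If $\psi$ is an eigenfunction on $X$ with $\Delta\psi=\kappa\psi$, repeated use of Lemma 4.3 gives
$$Q(\kappa)\int_X\tilde f\,\psi=0.$$
So $\tilde f$ is orthogonal to all but finitely many eigenspaces of $\Delta$. The eigenfunctions are complete in $L^2(X)$. Hence $\tilde f$ agrees almost everywhere with an element of $C^\Delta(X)$, and by continuity it does so on all of $X_{\rm reg}$. We denote this element by $\tilde f$ as well.

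Again by continuity, $\tilde f(\Phi(q,x))=f(x)$ holds for all $q$ and $x$. Thus $\tilde f\in C^\Delta(X)^M$ and $\tilde f\circ\sigma=f$. It follows that $\mathcal P=C^\Delta(\Sigma)^M$, and that every element of this space is the restriction of an element of $C^\Delta(X)^M$.

It remains to show that every $F\in C^\Delta(X)^M$ lies in $\tilde{\mathcal P}=\{\tilde f:f\in\mathcal P\}$. The function $F\circ\sigma$ is continuous and $\Lambda$-invariant, hence a uniform limit of functions $f_i\in\mathcal P$. Then $\tilde f_i\to F$ uniformly on $X$.

Let $\Pi$ be the orthogonal projection of $L^2(X)$ onto a finite sum of eigenspaces containing $F$. By (4) and Lemma 4.2, $\tilde{\mathcal P}$ is a union of finite dimensional $\Delta$-invariant spaces. It is therefore spanned by eigenfunctions, and $\Pi\tilde{\mathcal P}\subset\tilde{\mathcal P}$. Since $\Pi\tilde{\mathcal P}$ has finite dimension, it contains $\lim\Pi\tilde f_i=F$. ∎

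## Appendix A. A remark on regularized traces

The following lemma was used in Step 2 of Proposition 2.1. For perturbations of finite rank it goes back to King and Terng ([KT], Theorem 4.2; see [HLO], Lemma 4.5, for the present regularization).

**Lemma A.** *If $A$ and $S$ are self-adjoint, $A$ is compact and $S$ is of trace class, then $s_l(A+S)-s_l(A)\to\operatorname{tr}S$ as $l\to\infty$.*

**Proof:** By Ky Fan's principle, $\lambda_1+\dots+\lambda_l$ is the maximum and $\mu_1+\dots+\mu_l$ the minimum of $\operatorname{tr}(PA)$ over the orthogonal projections $P$ of rank at most $l$. Hence $\lambda_l$, $\mu_l$ and $s_l$ are continuous in the operator norm. Also $s_l$ is $2$-Lipschitz in the trace norm, for every $l$. So we may assume that $S$ has finite rank. Adding or subtracting one term at a time, we may assume further that $S\ge0$ has rank one.

It then suffices to prove
$$0\le\operatorname{tr}S-s_l(A+S)+s_l(A)\le\lambda_l(A+S)-\mu_l(A),$$
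since the right hand side tends to zero. For fixed $l$ we may assume by continuity that $A$ has finite rank. Regard $A$ and $A+S$ as $d\times d$ matrices, bordered by at least $2l$ rows and columns of zeros. Their eigenvalues $a_j$ and $b_j$ interlace ([Bh], Chapter III):
$$b_1\ge a_1\ge b_2\ge\dots\ge b_d\ge a_d.$$
The expression to be estimated equals $\sum_{l<j\le d-l}(b_j-a_j)$. This is the total length of non-overlapping intervals contained in $[a_{d-l+1},b_l]=[\mu_l(A),\lambda_l(A+S)]$. ∎

## Appendix B. Normal homogeneous spaces

For completeness we check the known fact ([TT], [KT], [HLO]) that these spaces satisfy the assumption on $X$. The use of time reversal follows Morimoto [Mo].

**Proposition B.** *Let $G$ be a compact connected Lie group with a biinvariant metric and $K$ a closed subgroup. Then $G/K$ is the base of a Riemannian submersion with minimal fibres from $V=L^2([0,1],\mathfrak g)$.*

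**Proof:** For $u\in V$ let $g_u$ solve $g_u^{-1}g_u'=u$ with $g_u(0)=e$. Put $\phi(u)=g_u(1)$ and $\pi(u)=\phi(u)K$. With $g=\phi(u)^{-1}g_u$, the isometry $w\mapsto gwg^{-1}-g'g^{-1}$ of $V$ takes $u$ to $0$ and covers the left translation by $\phi(u)^{-1}$. So it suffices to examine $\pi$ at $0$, where
$$\log\phi(u)=\int_0^1u+\frac12\iint_{s<t}[u(s),u(t)]\,ds\,dt+O(\|u\|^3).$$

The linear term shows that $\pi$ is a Riemannian submersion. The vertical space at $0$ is $\{w:\int w\in\mathfrak k\}$, and the horizontal space consists of the constant paths $\xi\in\mathfrak k^\perp$. Near $0$ the fibre is given by $\log\phi(u)\in\mathfrak k$, so its shape operator $C_\xi$ satisfies
$$\langle C_\xi w,w\rangle=-\iint_{s<t}\langle\xi,[w(s),w(t)]\rangle\,ds\,dt.$$
Thus $C_\xi$ is the compression of an integral operator with bounded kernel, and is Hilbert–Schmidt. The isometry $w(t)\mapsto w(1-t)$ preserves the vertical space and changes the sign of this quadratic form. Hence $s_l(C_\xi)=0$ for all $l$. ∎

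## References

[ABT] Alexandrino, M.M., Briquet, R. and Töben, D., *Progress in the theory of singular Riemannian foliations*, Differential Geom. Appl. **31** (2013), 248–267

[AG] Alexandrino, M.M. and Gorodski, C., *Singular Riemannian foliations with sections, transnormal maps and basic forms*, Ann. Global Anal. Geom. **32** (2007), 209–223

[BC] Bishop, R.L. and Crittenden, R.J., *Geometry of manifolds*, Academic Press, 1964

[Bh] Bhatia, R., *Matrix analysis*, Springer, 1997

[HLO] Heintze, E., Liu, X. and Olmos, C., *Isoparametric submanifolds and a Chevalley-type restriction theorem*, Integrable systems, geometry, and topology, AMS/IP Stud. Adv. Math. **36** (2006), 151–190; arXiv:math/0004028

[HO] Heckman, G.J. and Opdam, E.M., *Root systems and hypergeometric functions I*, Compositio Math. **64** (1987), 329–352

[KT] King, C. and Terng, C.L., *Minimal submanifolds in path space*, Global Analysis in Modern Mathematics, Publish or Perish, 1993, 253–282

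[LMR] Lin, S., Mendes, R.A.E. and Radeschi, M., *Manifold submetries from compact homogeneous spaces*, arXiv:2512.16606

[LR] Lytchak, A. and Radeschi, M., *Algebraic nature of singular Riemannian foliations in spheres*, J. Reine Angew. Math. **744** (2018), 265–273

[Mo] Morimoto, M., *On weakly reflective PF submanifolds in Hilbert spaces*, arXiv:1904.08328

[O'N] O'Neill, B., *The fundamental equations of a submersion*, Michigan Math. J. **13** (1966), 459–469

[T] Terng, C.L., *Proper Fredholm submanifolds of Hilbert space*, J. Differential Geom. **29** (1989), 9–47

[TT] Terng, C.L. and Thorbergsson, G., *Submanifold geometry in symmetric spaces*, J. Differential Geom. **42** (1995), 665–718

[W] Wolf, J.A., *Spaces of constant curvature*, McGraw-Hill, 1967
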